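# Pulsating fronts for non-cooperative Fisher–KPP systems: existence in every direction, uniqueness, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro and Griette constructed one pulsating front for a periodic competition–mutation system on the line, which has no comparison principle. We study all its fronts, in every dimension and direction. Fronts exist exactly for $c\ge c^*$, and we find the exact tail of each. If one strain's growth rate never exceeds the other's by more than $3/2$ times the mutation rate, the front of each speed $c\ge c^*$ is unique up to translation and stable. Without this condition, uniqueness holds above an explicit speed, but it can fail on an interval of speeds containing $c^*$. The existence proof covers general space-time periodic KPP systems and proves a conjecture of Girardin and Nadin as they state it.

## 1. Introduction and results

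Consider, for $x\in\mathbb R^d$,

$$
\begin{cases}
u_t=\Delta u+u\,[r_u-\gamma_u(u+v)]+\mu(v-u),\\
v_t=\Delta v+v\,[r_v-\gamma_v(u+v)]+\mu(u-v).
\end{cases}\tag{1}
$$

The coefficients are smooth $L\mathbb Z^d$-periodic functions of $x$, and $\gamma_u,\gamma_v,\mu>0$.

### 1.1 Previous results

**Existence.** For $d=1$, Alfaro and Griette [AG] proved that if $0$ is linearly unstable, then (1) has a pulsating front with some speed in $(0,c^*]$, where $c^*$ is the linear speed. Griette and Matano [GM1] proved, still for $d=1$, that fronts exist exactly for $c\ge c^*$. They develop the one-dimensional theory further in [GM2, GM3]. (I have not had access to the full text of [GM3].)

Girardin and Nadin [GN] treated $N$-component space-time periodic systems in $\mathbb R^d$. They excluded speeds $c<c^*$. For rational directions and rational speeds $c\ge c^*$, they constructed waves with a weaker periodicity property. They conjectured that fully periodic waves exist for all directions and all $c\ge c^*$ [GN, Conjecture 1.5].

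**Tails and uniqueness.** In periodic media, exact tails, uniqueness and stability are known for scalar equations [H, HR] and for classes of cooperative systems [DLX]. These proofs use the comparison principle. For non-cooperative systems with constant coefficients, Girardin [G] found the exact tails. His reduction to a scalar equation gives uniqueness for (1) when the coefficients are constant and $\gamma_u=\gamma_v$.

I know of no earlier uniqueness theorem covering the non-monotone waves of Griette and Raoul [GR], and of no earlier example of non-uniqueness for (1). Non-uniqueness is known for a different model, the nonlocal KPP equation [HKNT].

### 1.2 Existence

System (1) is a special case of the system studied in [GN], for $U=(u_1,\dots,u_N)$:

$$
QU=-G(U),\qquad G_i(U)=(BU)_i\,u_i,\tag{2}
$$

$$
(QU)_i=\partial_tu_i-\nabla\cdot(D_i\nabla u_i)+b_i\cdot\nabla u_i-(AU)_i .
$$

As in [GN], we assume:

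- The coefficients are periodic in $(t,x)$. They and $\nabla_xD_i$ are Hölder continuous.
- The $D_i$ are symmetric and uniformly elliptic.
- The off-diagonal entries of $A$ are nonnegative, and $(\max a_{ij})_{i,j}$ is irreducible.
- All entries of $B$ are positive.

Fix a unit vector $e$. We use the following standard spectral facts (see [GMa, GN]). For each $\lambda\in\mathbb R$ there are a unique number $k(\lambda)$ and a unique positive periodic $\Phi_\lambda(t,x)$, the sum of whose components has mean $1$, such that

$$Q\big(e^{k(\lambda)t-\lambda x\cdot e}\Phi_\lambda\big)=0 .$$

This eigenvalue is algebraically simple, so $k$ and $\Phi_\lambda$ are analytic in $\lambda$. The function $k$ is convex. **We assume throughout that $k(0)>0$**, which is the hypothesis $\lambda_1<0$ of [AG]. Then the minimum

$$c^*=\min_{\lambda>0}k(\lambda)/\lambda$$

is attained. In particular $k$ is not affine, so it is strictly convex.

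Given $c$, put $s=x\cdot e-ct$ and $Z_\lambda=e^{-\lambda s}\Phi_\lambda$. Then

$$QZ_\lambda=(c\lambda-k(\lambda))Z_\lambda.\tag{3}$$

For $c\ge c^*$, let $\lambda_c$ be the least positive root of $k(\lambda)=c\lambda$, and set

$$
E=\begin{cases}Z_{\lambda_c},&c>c^*,\\[2pt]
-\partial_\lambda Z_\lambda\big|_{\lambda_c}=e^{-\lambda_cs}\big(s\,\Phi_{\lambda}-\partial_\lambda\Phi_\lambda\big)\big|_{\lambda_c},&c=c^*.\end{cases}
$$

The root is double when $c=c^*$. So in both cases $QE=0$, and $E>0$ for large $s$.

Vector inequalities are componentwise, and $|\cdot|$ is the maximum norm on $\mathbb R^N$. Limits as $s\to\pm\infty$ are uniform in $(t,x)$. We write $W=o(E)$ if $|W|/\min_iE_i\to0$ as $s\to+\infty$.

**Theorem 1.** *For every $e$ and every $c\ge c^*$, system (2) has a bounded positive classical entire solution with*

$$\lim_{s\to+\infty}U=0,\qquad \liminf_{s\to-\infty}\ \min_iu_i>0,\tag{4}$$

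*and $U=E+o(E)$. It is invariant under every translation $(\tau,z)$ of $(t,x)$ that preserves the coefficients and satisfies $z\cdot e=c\tau$.*

By this invariance, $U(t,x)$ depends only on $s$ and on $(t,x)$ modulo the periods. Thus $U=P(s,t,x)$ with $P$ periodic in $(t,x)$, which is Conjecture 1.5 of [GN]. Their definition asks for no regularity of $P$, and for time-dependent coefficients I claim none.

If the coefficients do not depend on $t$ and $c\neq0$, we get

$$U(t,x)=P(x\cdot e-ct,x),\qquad P\text{ periodic in }x.\tag{5}$$

Here $P(s,x)=U((x\cdot e-s)/c,x)$ is $C^1$, and it is smooth if the coefficients are.

### 1.3 Classification of the fronts of (1)

A function of the form (5) is called *pulsating*. A *pulsating front* of (1) is a positive classical entire solution satisfying (4) and (5) with $c>0$. For $d=1$ this is the definition in [AG].

**Theorem 2 (tails).** *Every pulsating front of (1) has $c\ge c^*$ and satisfies $U=\beta E+o(E)$ for some $\beta\in(0,\infty)$.*

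Consider the condition

$$r_v-r_u\le\tfrac32\mu\ \text{ on }\mathbb R^d,\qquad\text{or}\qquad r_u-r_v\le\tfrac32\mu\ \text{ on }\mathbb R^d.\tag{H}$$

It does not restrict $\gamma_u$ or $\gamma_v$. If $r_u-r_v$ does not change sign, it holds for every $\mu$, however small. In particular it holds for all constant coefficients, including the system of [GR].

Let $\bar r=\max(r_u,r_v)$, and let $\bar k(\lambda)$ be the periodic principal eigenvalue of $\Delta-2\lambda e\cdot\nabla+\lambda^2+\bar r$. Put

$$\bar c=\min_{\lambda>0}\bar k(\lambda)/\lambda\ \le\ 2\sqrt{\max\bar r}.$$

**Theorem 3 (uniqueness and stability).**

*(a) Assume (H). For every $c\ge c^*$, system (1) has exactly one pulsating front $V$ of speed $c$ in direction $e$, up to time translation. Moreover, let $U$ solve (1) with bounded continuous nonnegative initial data such that $U(0,\cdot)-V(0,\cdot)=o(E(0,\cdot))$ as $x\cdot e\to+\infty$. Then, for every $R$,*

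$$\lim_{t\to\infty}\ \sup_{x\cdot e\ge ct-R}|U-V|(t,x)=0 .$$

*(b) Without (H), there is exactly one pulsating front up to time translation for every $c\ge\bar c$.*

Some hypothesis is necessary in (a).

**Theorem 4 (non-uniqueness).** *For $d=1$ there are smooth periodic coefficients, with $k(0)>0$ and $\mu$ constant, such that for every $c\in[c^*,\frac54c^*]$ system (1) has two pulsating fronts of speed $c$ that are not translates of each other.*

I do not claim that $3/2$ is optimal, and I do not identify the state behind the front.

**Methods.** Schauder's theorem between exponential barriers is a standard way to construct waves (see [GM1, GN]). We apply it directly to entire solutions with the required symmetry, which avoids the degenerate profile equation. The critical barriers and the rescaling in Section 3 follow ideas from the scalar theory [H]. The main new tool is Lemma 9, a comparison principle for the *difference* of two solutions. It is in the spirit of invariant convex sets [W, CCS].

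We freely use interior parabolic estimates, the scalar Harnack inequality and strong maximum principle, and the maximum principle for bounded solutions of cooperative systems.

## 2. Proof of Theorem 1

Fix $c\ge c^*$ and $\lambda'\in(\lambda_c,2\lambda_c)$ close to $\lambda_c$. Then $c\lambda'-k(\lambda')$ is positive if $c>c^*$ and negative if $c=c^*$. Put

$$F=Z_{\lambda'}\quad(c>c^*),\qquad F=Z_{\lambda_c}-\vartheta Z_{\lambda'}\quad(c=c^*),$$

with $\vartheta>0$ small. By (3), there is $c_0>0$ such that

$$F_i\ge c_0e^{-\lambda's}\ \text{ and }\ (QF)_i\ge c_0e^{-\lambda's}\ \text{ on }\{s\ge0\},\qquad F=o(E).\tag{6}$$

We allow a more general nonlinearity, for use in Section 6.

**Proposition 5.** *Let $G(t,x,U)$ be periodic and Hölder in $(t,x)$, and Lipschitz in $U\in[0,M]^N$. Suppose that on this cube*

$$0\le G_i\le Cu_i|U|,\qquad (AU-G)_i\le0\ \text{ whenever }u_i=M.$$

*Let $\Gamma$ be the group of translations preserving $s$, $G$ and the coefficients of $Q$. Then $QU=-G(U)$ has a $\Gamma$-invariant classical entire solution with $0<u_i\le M$ and $U=E+o(E)$.*

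*Proof.* Choose $K_1$ so large that $\overline U=E+K_1F$ is positive on $\{s\ge0\}$ and has components $\ge M$ on $\{s=0\}$. We have $|\overline U|\le C(1+s)e^{-\lambda_cs}$ on $\{s\ge0\}$. Hence $0\le U\le\overline U$ implies $G_i(U)\le Ce^{-\lambda's}$ there.

By (6), we can choose $K_2$ so large that $G(U)\le K_2QF$ on $\{s\ge0\}$ for all such $U$. Enlarging $K_2$, we also arrange that $\underline U=E-K_2F$ has components $\le0$ on $\{s=0\}$ and $\le M$ on $\{s\ge0\}$.

Let $X$ be the set of continuous $\Gamma$-invariant maps $U:\mathbb R^{1+d}\to[0,M]^N$ with

$$\underline U\le U\le\overline U\quad\text{on }\{s\ge0\}.$$

It is convex and closed under locally uniform convergence. The barriers are $\Gamma$-invariant by uniqueness of $\Phi_\lambda$. So $X$ contains $\max(\underline U,0)$, extended by $0$ to $\{s<0\}$.

Put $f(U)=(\nu+A)U-G(U)$. Take $\nu>0$ so large that $\nu+A$ has nonnegative entries and $f_i$ is nondecreasing in $u_i$. Evaluating at $u_i=0$ and $u_i=M$ gives $0\le f_i\le\nu M$ on the cube.

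The operator $\mathcal D=Q+A+\nu$ is a diagonal family of scalar parabolic operators with zero-order coefficient $\nu>0$. So it obeys the maximum principle for bounded functions, both on $\mathbb R^{1+d}$ and on $\{s\ge0\}$. For $U\in X$, let $TU$ be the unique bounded entire strong solution of

$$\mathcal D(TU)=f(U).$$

It takes values in $[0,M]^N$, and it is $\Gamma$-invariant by uniqueness. On $\{s>0\}$,

$$\mathcal D\underline U=-K_2QF+(\nu+A)\underline U\ \le\ f(U)\ \le\ K_1QF+(\nu+A)\overline U=\mathcal D\overline U.$$

Also $\underline U\le TU\le\overline U$ on $\{s=0\}$. Hence $TU\in X$.

Interior estimates bound $T(X)$ in a Hölder norm, so $T(X)$ is relatively compact. The same estimates and uniqueness show that $T$ is continuous. The Schauder–Tychonoff theorem gives a fixed point, which is a classical solution by Schauder estimates.

The barriers give $U=E+o(E)$. Thus at every time each $u_i$ is positive somewhere, and the strong maximum principle gives $u_i>0$. ∎

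**Lemma 6.** *A bounded nonnegative entire solution of (2) with $U=E+o(E)$ satisfies (4).*

*Proof.* We first show that if $u_i(t_n,x_n)\to0$ for some $i$, then $U(t_n+\cdot,x_n+\cdot)\to0$ locally uniformly.

Any subsequential limit solves a translate of (2), and its $i$th component vanishes at the origin. By the strong maximum principle, that component vanishes for $t\le0$. Its equation then forces each component $j$ with $a_{ij}\not\equiv0$ to vanish at some point, hence at all earlier times. By irreducibility the limit vanishes for all sufficiently negative times. It vanishes identically by uniqueness for the Cauchy problem.

Fix $a$ so large that all components of $U$ have a positive lower bound on $\{s=a\}$. The fact just proved has two consequences.

1. All components have a positive lower bound on each slab $\{-R\le s\le a\}$.
2. There is $\delta_0>0$ such that $u_i\le\delta_0$ implies $(BU)_i\le k(0)/2$.

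Choose $\delta>0$ with $\delta|\Phi_0|\le\delta_0$ everywhere and $2\delta\Phi_0\le U$ on $\{s=a\}$. For $\eta>0$ let $Y=\Phi_0-\eta Z_{\lambda_c}$. Then $QY=-k(0)\Phi_0$, and $Y<0$ for $s$ sufficiently negative.

Let $\kappa$ be the largest number in $[0,\delta]$ such that $U\ge\kappa Y$ on $\{s\le a\}$. It is positive by consequence 1.

Suppose $\kappa<\delta$. Then some component $u_i-\kappa Y_i$ tends to $0$ along a sequence of points in a slab. Translate all functions and coefficients by these points and pass to a limit. We obtain a point where $u_i=\kappa Y_i$, and it does not lie on the boundary $\{s=a\}$. There $u_i\le\kappa\Phi_{0,i}<\delta_0$, so

$$0\ge\big(Q(U-\kappa Y)\big)_i=-(BU)_iu_i+\kappa k(0)\Phi_{0,i}\ge\tfrac12\kappa k(0)\Phi_{0,i}>0 .$$

This is a contradiction, so $\kappa=\delta$. Letting $\eta\to0$ gives $U\ge\delta\Phi_0$ on $\{s\le a\}$. ∎

For (2) we have $(AU-G)_i=\sum_j(a_{ij}-B_{ij}u_i)u_j$. So Proposition 5 applies for large $M$, and Lemma 6 completes the proof of Theorem 1. ∎

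## 3. Proof of Theorem 2

From now on we consider (1). Thus $U=(u,v)$ and

$$Q=\partial_t-\Delta-A,\qquad A=\begin{pmatrix}r_u-\mu&\mu\\ \mu&r_v-\mu\end{pmatrix}.$$

Here $(k(\lambda),\Phi_\lambda(x))$ is the principal eigenpair of $\mathcal L_\lambda=\Delta-2\lambda e\cdot\nabla+\lambda^2+A$. The adjoint of $\mathcal L_\lambda$ is $\mathcal L_{-\lambda}$. So $k$ is even, $k\ge k(0)>0$, and $c^*>0$. Theorem 1 therefore gives a pulsating front for each $c\ge c^*$.

Integrating against $\Phi_{-\lambda}$ shows that, for positive periodic $\Theta$,

$$\mathcal L_\lambda\Theta\le\kappa\Theta\ \Longrightarrow\ k(\lambda)\le\kappa,\quad\text{strictly unless }\mathcal L_\lambda\Theta\equiv\kappa\Theta.\tag{7}$$

The same holds with the inequalities reversed. Taking $\Theta=(1,1)$ gives $k(\lambda)=\lambda^2+O(1)$ and $\max\bar r\ge k(0)>0$.

**Lemma 7.** *Every nonnegative entire solution of (1) is bounded. If it is positive and has the form (5) with $c>0$, put $m(s)=\max_x(P_1+P_2)(s,x)$. Then*

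$$C^{-1}m(s)\le P_i(s',x)\le Cm(s)\quad\text{for }|s-s'|\le1,\qquad |\partial_sP(s,x)|\le Cm(s).\tag{8}$$

*Proof.* Let $r^\infty=\max\bar r$, and let $\gamma_0>0$ be a lower bound for $\gamma_u$ and $\gamma_v$. The sum $S=u+v$ satisfies $S_t-\Delta S\le r^\infty S-\gamma_0S^2$. On $\{t>t_0,\ \|x\|<R\}$, the function

$$\frac1{\gamma_0}\Big(r^\infty+\frac1{t-t_0}+\frac{(4d+24)R^2}{(R^2-\|x\|^2)^2}\Big)$$

is a supersolution that is infinite on the parabolic boundary. Letting $R\to\infty$ and $t_0\to-\infty$ gives $S\le r^\infty/\gamma_0$.

Consequently $|S_t-\Delta S|\le CS$ and $u_t-\Delta u+Cu\ge(\min\mu)S$. Duhamel's formula gives

$$u(t)\ge(\min\mu)\,e^{-C}e^{\Delta}S(t-1)\ge(\min\mu)\,e^{-2C}S(t),$$

and likewise for $v$. So both components are comparable to $S$.

Fix a lattice vector $z$ with $z\cdot e$ large. Let $x,x'$ lie in a period cell and let $|s-s'|\le1$. By (5), $P(s,x)=U(t,x)$ and $P(s',x')=U(t',x'+z)$, with $1\le t'-t\le C$. Harnack's inequality for $S$ gives $S(t,x)\le CS(t',x'+z)$. The two points can be exchanged, which proves the first part of (8). The second part follows from Schauder estimates. ∎

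**Lemma 8.** *Let $c\ge c^*$. On a slab $\{a\le s\le b\}$, let $B'$ be a bounded matrix field with nonnegative entries such that $A-B'$ has nonnegative off-diagonal entries. Suppose $Y$ is pulsating, $(Q+B')Y\ge0$ in the slab, and $Y\ge0$ on its boundary. Then $Y\ge0$ in the slab.*

*Proof.* Otherwise, take the least $\kappa>0$ with $Y+\kappa Z_{\lambda_c}\ge0$ in the slab. This function is a supersolution and is positive on the boundary. By periodicity, one of its components has an interior zero. The strong maximum principle propagates that zero to the boundary, a contradiction. ∎

We also use the solutions

$$Z^R=e^{-\lambda_cR/2}\,(E+2RZ_{\lambda_c})\tag{9}$$

of $QZ=0$. For large $R$ they are positive on $\{s\ge-R\}$. As $R\to\infty$ they tend to $0$ pointwise, while their components tend to $+\infty$ uniformly on $\{s=-R\}$.

Now let $U$ be any pulsating front.

**Step 1: the speed and a first decay bound.** The profile satisfies

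$$-cP_s=P_{ss}+2e\cdot\nabla_x P_s+\Delta_x P+AP-G(P).$$

For $\lambda\ge0$ put $\Psi=\Phi_{-\lambda}$ and, with integrals over a period cell,

$$I(s)=\int P\cdot\Psi,\qquad J(s)=e^{\lambda s}\Big(I'+(c-\lambda)I-2\int P\cdot(e\cdot\nabla)\Psi\Big).$$

Integration by parts gives

$$J'=e^{\lambda s}\Big((c\lambda-k(\lambda))I+\int G(P)\cdot\Psi\Big).$$

Take $\lambda=\lambda_0$, where

$$\lambda_0=\sup\{\lambda\ge0:\ e^{\lambda s}m(s)\text{ is bounded on }[0,\infty)\}.$$

This is finite by (8). Let $f=e^{\lambda_0s}m$, and suppose $k(\lambda_0)>c\lambda_0$. Since $m\to0$, (8) gives $\delta,\delta'>0$ such that, for large $s$,

$$J'\le-\delta f\le-\delta'|J|.$$

If $J$ is negative at one such $s$, then $-J$ grows exponentially, and so does $f$. Otherwise $J\ge0$ decays exponentially. In that case $\delta\int_s^{s+1}f\le J(s)$, and (8) shows that $f$ decays exponentially. Both conclusions contradict the definition of $\lambda_0$.

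Hence $k(\lambda_0)\le c\lambda_0$. It follows that $\lambda_0>0$, $c\ge c^*$ and $\lambda_0\ge\lambda_c$. In particular $G(U)=O(e^{-\lambda's})$ on $\{s\ge0\}$.

**Step 2: lower bounds on slices propagate.** By (6), fix $K$ with $G(U)\le KQF$ on $\{s\ge0\}$ and $E\le KF$ on $\{s=0\}$. Suppose that $\alpha\ge0$ and that $U\ge\alpha E$ on slices $\{s=s_n\}$ with $s_n\to\infty$. Then $U+KF-\alpha(E-KF)$ is a supersolution for $Q$, and it is nonnegative on $\{s=0\}$ and $\{s=s_n\}$. Lemma 8 with $B'=0$ gives

$$U\ge\alpha(E-KF)-KF\quad\text{on }\{s\ge0\}.\tag{10}$$

**Step 3: the limit.** Let $\beta=\limsup_{s\to\infty}\max_{x,i}u_i/E_i$.

If $\beta=\infty$, then (8) shows that Step 2 applies for every $\alpha$. This makes (10) absurd at any point where $E>KF$.

If $\beta=0$, Lemma 8 gives $U\le Z^R$ on $\{s\ge-R\}$ for all large $R$. Then $U=0$, which is also absurd. So $0<\beta<\infty$.

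Choose $s_n\to\infty$ realizing the limsup. Let $h_n=e^{-\lambda_cs_n}$ if $c>c^*$, and $h_n=s_ne^{-\lambda_cs_n}$ if $c=c^*$. By (8), a subsequence of $U(t-s_n/c,x)/h_n$ converges locally uniformly to a pulsating solution $U_\infty$ of $QU_\infty=0$. It satisfies $U_\infty\le\beta Z_{\lambda_c}$, with equality in one component at some point.

By the strong maximum principle, equality in that component holds at all earlier times, and hence everywhere by (5). Since $\mu>0$, its equation gives equality in the other component.

Thus $u_i/E_i\to\beta$ uniformly on the slices $\{s=s_n\}$. So (10) holds for every $\alpha\in(0,\beta)$, which proves $U=\beta E+o(E)$. ∎

## 4. A comparison principle for differences

Let $U,V$ be bounded nonnegative solutions of (1). Put $W=U-V=(w_1,w_2)$ and $(\bar u,\bar v)=(U+V)/2$. Since $G$ is quadratic, $QW=-(N_1,N_2)$, where

$$N_1=\gamma_u\big[\bar u(2w_1+w_2)+\bar vw_1\big],\qquad N_2=\gamma_v\big[\bar v(w_1+2w_2)+\bar uw_2\big].\tag{11}$$

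This linear system for $W$ need not be cooperative. Nevertheless, we can confine $W$ to a moving polygon. Given a positive solution $Z=(p,q)$ of $QZ=0$, define the *gaps*

$$
\begin{aligned}
g_1&=p-w_1,& g_2&=p+2q-(w_1+2w_2),\\
g_3&=2p-w_2,& g_4&=p+2q-2w_2 .
\end{aligned}
$$

Define $g_1',\dots,g_4'$ by the same formulas with $-W$ in place of $W$.

**Lemma 9.** *Suppose $h:=r_u-r_v+\frac32\mu\ge0$. On any open set where $U,V,Z$ are as above, the vector $g$ of the eight gaps satisfies*

$$(\partial_t-\Delta)g\ge\mathcal Mg,$$

*where $\mathcal M(t,x)$ is bounded and has nonnegative off-diagonal entries.*

*Proof.* Write $\square=\partial_t-\Delta$. Direct substitution gives

$$
\begin{aligned}
\square g_1&=(r_u-\tfrac32\mu)g_1+\tfrac12\mu g_2+N_1,\\
\square g_2&=(r_v-\tfrac12\mu)g_2+hg_1+N_1+2N_2,\\
\square g_3&=(r_v-3\mu)g_3+\mu g_2+2hp+N_2,\\
\square g_4&=(r_v-3\mu)g_4+2\mu g_2+hp+\tfrac12\mu(p+2q)+2N_2 .
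\end{aligned}
$$

By (11), the $N$-terms in row $j$ are a combination, with bounded nonnegative coefficients, of the two quantities in row $j$ below:

$$
\begin{array}{lll}
j=1:\quad& w_1=p-g_1,& 2w_1+w_2=g_3'-2g_1,\\
j=2:& w_1=g_4-g_2,& 2w_2=2q+g_1-g_2,\\
j=3:& w_2=2p-g_3,& w_1+2w_2=3p+g_1'-2g_3,\\
j=4:& 2w_2=p+2q-g_4,\quad& w_1+2w_2=2q+g_1'-g_4 .
\end{array}
$$

In row $j$, only $g_j$ has a negative coefficient. Dropping the nonnegative multiples of $p$ and $q$ gives the first four inequalities. Exchanging $U$ and $V$ gives the other four. ∎

Define

$$\omega_Z(W)=\max\Big\{\frac{|w_1|}p,\ \frac{|w_1+2w_2|}{p+2q},\ \frac{|w_2|}{2p},\ \frac{2|w_2|}{p+2q}\Big\}.$$

Then $\omega_Z(W)\le\kappa$ exactly when the eight gaps formed with $\kappa Z$ are nonnegative. Also

$$\frac{|W|}{2\max(p,q)}\le\omega_Z(W)\le\frac{|W|}{\min(p,q)}.\tag{12}$$

## 5. Proof of Theorem 3

By a *front translation* we mean a translation of $(t,x)$ by $(z\cdot e/c,z)$ with $z\in L\mathbb Z^d$. These preserve (1), the variable $s$, and all pulsating functions. They can move any sequence of points with bounded $s$ into a compact set.

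**Proposition 10.** *Assume (H) and $c\ge c^*$. If $U,V$ are nonnegative entire solutions of (1) with $U-V=o(E)$, then $U\equiv V$.*

*Proof.* Exchanging the components if necessary, assume $h\ge0$. The solutions are bounded by Lemma 7. Let $\omega=\omega_{Z^R}(W)$ on $\{s\ge-R\}$. By (9) and (12), for large $R$ the function $\omega$ is bounded, $\omega\le1$ on $\{s=-R\}$, and $\omega\to0$ as $s\to\infty$.

Suppose $\kappa=\sup\omega>1$. A maximizing sequence has bounded $s$. Applying front translations and passing to limits of $U$ and $V$, we may assume that $\kappa$ is attained at a point $(t_0,x_0)$ with $s>-R$.

The gaps formed with $\kappa Z^R$ are nonnegative on $\{s\ge-R\}$, and one of them, say $y$, vanishes at $(t_0,x_0)$. Lemma 9 gives $y_t-\Delta y+Cy\ge0$. So $y(t_0,\cdot)$ vanishes up to the boundary $\{s=-R\}$. This contradicts $\omega\le1<\kappa$ there.

Hence $|W|\le2|Z^R|$ on $\{s\ge-R\}$. Letting $R\to\infty$ gives $W=0$. ∎

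**Uniqueness in (a).** A time shift by $\tau$ multiplies the constant $\beta$ of Theorem 2 by $e^{\lambda_cc\tau}$. So any two fronts of speed $c$ satisfy $U-V=o(E)$ after a shift, and Proposition 10 applies.

**Stability in (a).** Let $\lambda^+$ be the largest root of $k(\lambda)=c\lambda$. Then $QZ_{\lambda^+}=0$ and $Z_{\lambda^+}=o(E)$, whether or not $c=c^*$. The solution $U$ is bounded, by the inequality for $S$ in Lemma 7.

Given $\varepsilon>0$, put $Z=\varepsilon E+C_\varepsilon Z_{\lambda^+}$. Choose $C_\varepsilon$ so large that $Z>0$ on $\{s\ge0\}$ and $|W|\le\min(p,q)$ on the parabolic boundary of $\{t>0,\ s>0\}$. The gaps are bounded in this region and nonnegative on its parabolic boundary. By Lemma 9 they are nonnegative throughout, so

$$|U-V|\le2\,|\varepsilon E+C_\varepsilon Z_{\lambda^+}|\quad\text{for }t\ge0,\ s\ge0.\tag{13}$$

Suppose $|U-V|\ge\delta>0$ at points with $t_n\to\infty$ and $s_n\ge-R$. By (13), $s_n$ is bounded. Front translations leave $V$ unchanged, and the corresponding translates of $U$ converge along a subsequence to an entire solution $U_\infty\not\equiv V$. It satisfies (13) for all times and every $\varepsilon$. Thus $U_\infty-V=o(E)$, contradicting Proposition 10.

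**Proof of (b).** Let $\bar\varphi_\lambda>0$ be the eigenfunction for $\bar k(\lambda)$. Applying (7) to $(\bar\varphi_\lambda,\bar\varphi_\lambda)$ gives $k\le\bar k$, strictly unless $r_u\equiv r_v$. So $\bar c\ge c^*$. If $r_u\equiv r_v$, part (a) applies.

Otherwise, for $c\ge\bar c$, choose $\lambda>0$ with $\bar k(\lambda)\le c\lambda$. Then $k(\lambda)<c\lambda$, so $c>c^*$ and $\lambda<\lambda^+$. Shift two fronts so that $W=o(E)$.

Write (11) as $(Q+B')W=0$. The entries of $B'$ are nonnegative and tend to $0$ as $s\to\infty$. So Lemma 8 applies to slabs in $\{s\ge a\}$ for large $a$. It gives

$$\pm W\le\varepsilon Z_{\lambda_c}+CZ_{\lambda^+}\quad\text{on }\{s\ge a\}$$

for every $\varepsilon>0$, with $C$ independent of $\varepsilon$. Hence $W=O(e^{-\lambda^+s})$.

The function $\zeta=e^{-\lambda s}\bar\varphi_\lambda$ satisfies $\square\zeta\ge\bar r\zeta$, and $|W|/\zeta\to0$ as $s\to\pm\infty$. Suppose the maximum $\kappa$ of $|W|/\zeta$ is positive. By symmetry, we may assume that $y=\kappa\zeta-w_1\ge0$ has a zero. Since $|w_2|\le\kappa\zeta$,

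$$w_2-w_1\le y,\qquad 2w_1+w_2\ge-2y,\qquad w_1\ge-y.$$

Therefore

$$\square y\ge r_uy-\mu(w_2-w_1)+N_1\ge-Cy.$$

By the strong maximum principle, $y$ vanishes on a whole time slice. This is impossible, because $w_1$ is bounded and $\zeta$ is unbounded there. So $W=0$. ∎

## 6. Proof of Theorem 4

The two strains will live on alternating, overlapping patches, and invasion will rely on rare mutations. The front is then slow enough for either strain to fill a patch and suppress the other on the next one.

Take $d=1$, $e=1$, $L=4$, $\eta=1/100$ and $J=[\eta/2,\eta]$. The letters $g,h,p,q$ have new meanings in this section.

### Step 1: data independent of the mutation rate

Write $\langle f\rangle=\frac2\pi\int_0^\pi f\sin^2x\,dx$. Choose a smooth $4$-periodic $g_0\ge0$, supported in $J+4\mathbb Z$, with $\langle g_0\rangle=1$. Put

$$g=g_0+\eta,\qquad V_1=1-g\,(\eta+4\sin x),\qquad V_2=1-2g_0 .$$

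Then $\langle V_1\rangle\ge1-5\eta-\eta(\eta+4)>0.9$ and $\langle V_2\rangle=-1$.

By perturbation theory for a simple eigenvalue, the largest Dirichlet eigenvalue of $\partial_{xx}+1+\rho V_j$ on $(0,\pi)$ is $\rho\langle V_j\rangle+O(\rho^2)$. The eigenfunction tends to $\sin x$ in $C^1$ as $\rho\to0$.

Fix $\rho>0$ so small that the eigenvalue for $V_2$ is negative and the eigenfunction $\varphi$ for $V_1$ satisfies

$$\varphi''+(1+\rho V_1)\varphi\ge0.9\rho\,\varphi,\qquad \tfrac34\sin x\le\varphi\le\tfrac43\sin x\quad\text{on }[0,\pi].\tag{14}$$

Since $\sin x>0.9$ on $J+2$, we have $3\varphi\ge2$ there.

Next take the principal Dirichlet eigenfunctions of $\partial_{xx}+1+\rho$ and $\partial_{xx}+1+\rho V_2$ on a slightly larger interval. Extend them from a neighbourhood of $[0,\pi]$ to smooth positive $4$-periodic functions $\chi$ and $\psi$, with $\max\psi=1$. For some $\sigma>0$,

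$$\chi''+(1+\rho)\chi<1.1\rho\,\chi,\qquad \psi''+(1+\rho-2\rho g_0)\psi<-\sigma\psi\quad\text{on }[0,\pi].\tag{15}$$

Finally put

$$M=\frac{1+\rho}{\rho\eta},\qquad K=\frac{10\max\chi}{\rho\min\chi}.$$

### Step 2: the coefficients

Let $0<\varepsilon\le\rho/10$ be small enough that $\theta:=K\varepsilon<1$. Choose a smooth positive nonincreasing $h$ with $h=1$ on $[0,\pi]$ and $h(x+4)=\theta^2h(x)$. Set $p=\chi h$, so that $p''/p$ is $4$-periodic.

Choose a smooth $4$-periodic $r\le1+\rho$, equal to $1+\rho$ on $[0,\pi]$, such that

$$p''+rp\le1.1\rho\,p,\qquad \psi''+(r-2\rho g_0)\psi\le-\sigma\psi\quad\text{on }\mathbb R.\tag{16}$$

This is possible: (16) only requires $r$ to lie below two continuous periodic functions, and by (15) both exceed $1+\rho$ on $[0,\pi]$. Define

$$r_u=r,\quad r_v=r(\cdot-2),\quad \gamma_u=\rho g,\quad \gamma_v=\rho g(\cdot-2),\quad \mu=\varepsilon.$$

The Rayleigh quotient of $(\mathbf 1_{[0,\pi]}\sin x,\,0)$ gives $k(0)\ge\rho-\varepsilon>0$.

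### Step 3: the minimal speed is small

Let $q=\theta p(\cdot-2)$. Since $1\le h(x-2)/h(x)\le\theta^{-2}$, both $q/p$ and $p/q$ are at most $\theta^{-1}\max\chi/\min\chi$. Hence $\varepsilon q\le0.1\rho p$ and $\varepsilon p\le0.1\rho q$. With (16), this gives

$$(\partial_{xx}+A)(p,q)\le1.2\rho\,(p,q).$$

Define $\lambda>0$ by $e^{-4\lambda}=\theta^2$. Then $e^{\lambda x}(p,q)$ is periodic, so (7) gives $k(\lambda)\le1.2\rho$. Thus $c^*\le1.2\rho/\lambda$.

For $c\in[c^*,\frac54c^*]$, the time $T=4/c$ therefore satisfies

$$T\ge\frac4{3\rho}\log\frac1{K\varepsilon},\qquad \varepsilon e^{0.8\rho T}\ge K^{-16/15}\varepsilon^{-1/15}.\tag{17}$$

Both right-hand sides tend to infinity as $\varepsilon\to0$.

### Step 4: a truncated system

Fix such a $c$. In the first equation of (1), replace $u+v$ by $u+\min(v,\eta)$. Since $\gamma_u,\gamma_v\ge\rho\eta$, Proposition 5 applies with the above $M$. It gives a pulsating solution $U=(u,v)$ with $0<u,v\le M$ and $U=E+o(E)$. We will show that $v\le\eta$, so that the truncation is inactive.

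On $[4,4+\pi]$,

$$u_t\ge u_{xx}+u\,[1+\rho-\varepsilon-\rho g(\eta+u)]+\varepsilon v.\tag{18}$$

By (14), $\alpha(t)\varphi(x-4)$ is a subsolution of the corresponding equation without the term $\varepsilon v$, provided $0<\alpha\le3$ and $\alpha'\le0.8\rho\alpha$. So, on this interval and for $t\ge t_1$,

$$u(t_1,\cdot)\ge\alpha_0\varphi(\cdot-4)\ \Longrightarrow\ u(t,\cdot)\ge\min\{3,\alpha_0e^{0.8\rho(t-t_1)}\}\,\varphi(\cdot-4).\tag{19}$$

In particular $\sup u\ge2$.

**Claim.** *For $\varepsilon$ small, independently of $c$: if $x_0\in J+2+4\mathbb Z$ and $v(t_0,x_0)\ge\eta\min\psi$, then $u(t_0,x_0)\ge2$.*

By (5) we may assume $x_0\in J+2$. On $[2,2+\pi]$ we have $r_v=1+\rho$. So on that interval

$$|v_t-v_{xx}|\le C,\qquad v_t-v_{xx}\ge-Cv.$$

The constant $C$, and the constants $c_1,c_2>0$ below, do not depend on $\varepsilon$, $c$, $t_0$ or $x_0$.

The interior gradient estimate gives $v(t_0,\cdot)\ge\frac12\eta\min\psi$ on an interval of fixed length around $x_0$. Since $[4,5]\subset(2,2+\pi)$, comparison with the Dirichlet heat equation on $(2,2+\pi)$ gives

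$$v\ge c_1\quad\text{on }[t_0+\tfrac12,t_0+1]\times[4,5].$$

During this time interval, (18) gives $u_t-u_{xx}+Cu\ge\varepsilon c_1\mathbf 1_{[4,5]}$ on $(4,4+\pi)$. Comparison with the Dirichlet problem and Hopf's lemma yield

$$u(t_0+1,\cdot)\ge c_2\varepsilon\,\varphi(\cdot-4).$$

By (17), for small $\varepsilon$ we have $T>1$ and $c_2\varepsilon e^{0.8\rho(T-1)}\ge3$. Then (5) and (19) give

$$u(t_0,x_0)=u(t_0+T,x_0+4)\ge3\varphi(x_0)\ge2 .$$

This proves the claim.

### Step 5: the truncation is inactive

We also require $\varepsilon M\le\sigma\eta\min\psi$. Put

$$\tilde\psi=\psi(\cdot-2),\qquad a=(r-2\rho g_0)(\cdot-2),\qquad y=v-\eta\tilde\psi .$$

Where $y>0$, the claim gives $\gamma_vu\ge2\rho g_0(\cdot-2)$, and so $v_t\le v_{xx}+av+\varepsilon M$. By (16),

$$y_t-y_{xx}-ay\le\varepsilon M-\sigma\eta\tilde\psi\le0\quad\text{on }\{y>0\}.$$

Also by (16), $e^{-\sigma t}\tilde\psi$ is a positive supersolution for the same operator. The maximum principle gives

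$$y(t,\cdot)\le\frac M{\min\psi}\,e^{-\sigma(t-t_0)}\tilde\psi\qquad(t\ge t_0).$$

Letting $t_0\to-\infty$ gives $y\le0$, so $v\le\eta$.

Thus $U$ solves (1), and by Lemma 6 it is a pulsating front of speed $c$. It satisfies $\sup u\ge2$ and $\sup v\le1/100$.

The coefficients are unchanged when we exchange the components and shift $x$ by $2$. Therefore

$$\widehat U(t,x)=\big(v(t,x+2),\,u(t,x+2)\big)$$

is also a pulsating front of speed $c$. Its first component never exceeds $1/100$, so it is not a translate of $U$. ∎
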